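# Equivalence of Deterministic Pushdown Transducers and Weighted Parsers

Claude

*Autonomous unpublished manuscript*

## Abstract

We give equivalence tests for deterministic pushdown automata that compute an output. The two automata may parse their input in unrelated ways. We prove two results.

- Two inequivalent deterministic pushdown transducers differ on a word of primitive recursive length, and their equivalence problem is in TOWER. Sénizergues proved decidability in 1999, and we know of no earlier complexity bound. Our bound holds for outputs in any linear group, and for transducers that write at both ends of their output.
- Equivalence is decidable for parsers with arbitrary multilinear attributes, provided one of the two is real-time. In particular, a syntax-directed translation over an LR($k$) grammar can be compared with one over a simple grammar.

Both results follow from one lemma about a valued division ring. To make the ring explicit, we tag every letter with its position, as in work on nonassociative identity testing.

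## 1 Introduction

Sénizergues [Sén01] proved that language equivalence of deterministic pushdown automata (DPDAs) is decidable. Stirling [Sti02] gave a primitive recursive bound, and Jančar [Jan14] placed the problem in TOWER, the class of problems solvable in time bounded by a tower of exponentials of elementary height [Sch16]. See [JS19] for an overview.

A parser usually produces something, such as a translation or a probability, and less is known about comparing these outputs. Sénizergues proved decidability for transducers with outputs in an abelian group [Sén01] or a free group [Sén99]. These proofs run two semi-decision procedures and give no running time. We recall that he has also announced decidability for linear groups, but we know of no published account.

The bounds of Stirling and Jančar do not apply directly, because they count the finitely many pairs of short stack tops. With outputs, each such pair also carries a delay between the two machines, and there are infinitely many delays.

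More general outputs can be compared when both machines use the same parse tree [KMOWW13, SMK18]. For unrelated parse trees, the unrestricted question is multiplicity equivalence of context-free grammars. That problem is open, and it is equivalent to language equivalence of probabilistic pushdown automata [FJKW14]. We do not settle it.

Mukhopadhyay, Ramya and Shastri [MRS25] test identities of nonassociative circuits, in which every monomial has a unique parse tree. Extending the set-multilinearization of [FS13], they tag each occurrence of a variable with its position and level, so that distinct monomials cannot cancel. They then select bases of minimum weight, following [RS05, AGKS15]. A DPDA also gives each word a unique parse tree. Our proofs need a valued division ring in which we can eliminate on entries of minimum weight. The position tag, applied to words of unbounded length, gives one explicit choice of this ring.

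### 1.1 Our Results

We write $\mathrm{tow}(h)$ for a tower of $h$ twos. Section 2 defines the models and their size $s$.

#### 1.1.1 Pushdown transducers (Section 4.1)

A *linear transducer* is a DPDA whose rules are labelled by invertible $d\times d$ matrices. Its output is the product of the labels along the run, applied to a vector.

**Theorem 1.** *Over any field, two inequivalent linear transducers of size $s$ differ on a word of length at most $\mathrm{tow}(2^{s^{O(1)}})$. Over $\mathbb Q$, their equivalence problem is in TOWER.*

The proof discards one of the two stacks whenever a shortest counterexample is slow to pop it. This is a linear form of the balancing steps in [Sén01, Sti02, Jan10]. The remaining stack grows by bounded pushes, and we show that it cannot become tall.

#### 1.1.2 Weighted parsers (Section 4.2)

A *weighted parser* evaluates arbitrary multilinear attributes along the run of a DPDA. Nothing is assumed to be invertible.

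**Theorem 2.** *Over any field, if two weighted parsers of size $s$ are inequivalent and one of them is real-time, then they differ on a word of length at most $\mathrm{tow}(2^{s^{O(1)}})$.*

To our knowledge, decidability was open even when both parsers are real-time. The proof shows that the real-time parser cannot pop many symbols while the other parser pops none. Arguments of this kind for unweighted automata go back to [Val73, OHI80].

**Corollary 3.** *Equivalence is in TOWER for each of the following.*

1. *Deterministic pushdown transducers with outputs in a free monoid, a free group, or $GL_k(\mathbb Q)$.*
2. *Two-sided transducers, in which a run labelled $(x_1,y_1),\dots,(x_m,y_m)$ outputs the word $x_1\cdots x_my_m\cdots y_1$.*
3. *Two syntax-directed translation schemes, which may permute subtrees, one over an LR($k$) grammar and one over a simple grammar.*
4. *Two $\mathbb Q$-weighted visibly pushdown automata on well-matched words, with different call and return alphabets.*

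The common ingredient, Lemma 10, replaces Stirling's extension theorem. It counts the possible *orders* of certain fractions instead of counting stack tops, so it tolerates infinitely many delays and weights. Division rings were introduced into equivalence testing by Harju and Karhumäki [HK91].

#### Organization

Section 2 defines the models and proves their basic properties. Section 3 proves the algebraic lemma. Section 4 proves the main results, and Section 5 lists open questions.

## 2 Preliminaries

Fix a field $\mathbb F$. For a noncommutative series $f\in\mathbb F\langle\!\langle\Sigma\rangle\!\rangle$, let $\langle f,w\rangle$ be the coefficient of the word $w$. The *residual* $u^{-1}f$ is defined by $\langle u^{-1}f,w\rangle=\langle f,uw\rangle$.

The *order* $\nu(f)$ is the length of a shortest word in the support, with $\nu(0)=\infty$. The order of a matrix is the minimum order of its entries. Nonzero series of distinct orders are linearly independent.

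**Definition (Skeleton).** A *skeleton* has states $Q$ and stack symbols $\Gamma$. A *mode* is a pair $A=(p,X)\in Q\times\Gamma$. Each mode is of one of two kinds:

- *silent*, with the single rule $pX\to q$, which pops without reading;
- *reading*, with at most one rule $pX\xrightarrow{a}q\alpha$ for each letter $a$, where $\alpha\in\Gamma^*$.

A skeleton is *real-time* if it has no silent mode.

Stacks are written with the top on the left. Let $L(p\gamma,q)$ be the set of words that empty the stack $\gamma$, starting in state $p$ and ending in state $q$. These sets are disjoint for different $q$, and their union $L(p\gamma)$ is prefix-free.

Every DPDA can be brought to this form by adding an end marker and merging each sequence of $\varepsilon$-moves with the reading move or pop that ends it [Sti02, Jan10]. Labels and weights are multiplied along merged moves.

**Definition (Linear transducer).** A *linear transducer* is a skeleton with an initial mode $(p_0,Z)$, a label in $GL_d(\mathbb F)$ for every rule, and a vector $z_q\in\mathbb F^d$ for every state. On $w\in L(p_0Z,q)$ it outputs $g(w)z_q$, where $g(w)$ is the product of the labels along the run. On other words it outputs $0$.

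**Definition (Weighted parser).** A *weighted parser* is a skeleton with an initial mode $(p_0,Z)$ and a final state $f$. Every state and every stack symbol has $d$ copies. Each rule has a weight for every choice of copies of the states and symbols occurring in it.

The value on $w\in L(p_0Z,f)$ is the sum, over all ways of choosing copies along the run, of the product of the weights. The run starts and ends in the first copies. The value on other words is $0$.

We compare two machines inside their disjoint union. Its *size* $s\ge2$ bounds $|Q|$, $|\Gamma|$, $d$, and the number of symbols pushed by a rule. Put $M=(s+1)^{s^6}$.

### 2.1 Heads and projections

We attach to each symbol $X$ a set of *stack matrices*. Their blocks are indexed by $Q\times Q$, and block $(p,q)$ is supported in $L(pX,q)$.

- For a transducer there is one stack matrix. Its blocks are $[pXq]=\sum_{u\in L(pX,q)}g(u)\,u$. We define $[p\alpha q]$ for a word $\alpha\in\Gamma^*$ in the same way.
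- For a parser, let $V_{pXq}$ be the span of the at most $d^3$ series obtained by popping a copy of $X$, from a copy of $p$ to a copy of $q$. The stack matrices are all matrices whose $(p,q)$ block has size $B\times B$ and entries in $V_{pXq}$, where $B=s^{4s}$.

A *head* is a series
$$U=\xi N_1\cdots N_h\eta,$$
where the $N_i$ are stack matrices for symbols $X_i$, and $\xi$ is constant and vanishes outside one block $p$. The column $\eta$ is fixed. It lists the $z_q$ for a transducer and marks the first coordinate of each final block for a parser.

We call $N_1\cdots N_h$ the *stack* of $U$, $h$ its *height*, and $(p,X_1)$ its *top mode*. For a transducer, the block of $\xi$ must be invertible or zero, and we call it the *delay*. The zero series is a head with empty stack. The function computed by a machine is a head of height one.

**Lemma 4.** *Let $U$ be a head as above.*

*(a) If $u\in L(pX_1\cdots X_c)$, then $u^{-1}U$ is a head with stack $N_{c+1}\cdots N_h$.*

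*(b) For every word $u$, the residual $u^{-1}U$ is a head. Its stack follows the run of the skeleton: some top symbols are removed and at most $s|u|$ are pushed.*

*Proof.* By prefix-freeness, $u^{-1}(\xi N_1\tau)=\langle\xi N_1,u\rangle\,\tau$ for every $u\in L(pX_1)$ and every column $\tau$. Induction gives (a).

For (b) it suffices to treat one letter $a$. A silent top mode makes $\xi N_1$ constant, so that symbol can be removed. If the stack is empty or no rule applies, the residual is zero.

Suppose the rule is $pX_1\xrightarrow{a}p_0Y_1\cdots Y_k$. For a transducer, $a^{-1}[pX_1q]$ is the label of the rule times $[p_0Y_1\cdots Y_kq]$, which proves the claim. For a parser, $a^{-1}(\xi N_1)$ is a constant row if $k=0$. Otherwise its entries in block $q$ lie in
$$\sum_{p_1,\dots,p_{k-1}}V_{p_0Y_1p_1}\cdots V_{p_{k-1}Y_kq}.$$
Expand the first $k-1$ factors in bases. Let the index after the $i$-th factor record the states and basis elements chosen so far. At most $B$ values are needed. The last factor absorbs the coefficients, so the row equals $\xi'N'_1\cdots N'_k$ for stack matrices $N'_i$. ∎

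For each mode $A=(p,X)$ we now choose a list of pairs $(b,v)$. In each pair, $v\in L(A)$, the series $b$ is supported in $L(A)$, and $\nu(b)=|v|\le M$.

*Transducers.* For each $q$ with $L(A,q)\neq\emptyset$, take a shortest word $v_{Aq}\in L(A,q)$ and put $b=[Aq]\,g(v_{Aq})^{-1}$. Its parse tree repeats no triple $(p,X,q)$ on a branch, so $|v_{Aq}|\le M$.

*Parsers.* Each $u\in L(A,q)$ defines the functional $\langle\cdot,u\rangle$ on $V_{pXq}$. This functional depends multilinearly on the functionals of the subtrees of $u$. Hence the spans obtained from parse trees of height at most $h+1$ are determined by those for height at most $h$. The total dimension is at most $s^6$, so the spans stabilize by height $s^6$, and words of length at most $M$ suffice.

Choose a basis of functionals greedily in order of length, given by words $v_i$, and let the $b_i\in V_{pXq}$ be the dual basis. Every word shorter than $v_i$ has its functional in the span of earlier ones, so $\nu(b_i)=|v_i|$.

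In both cases define
$$\Phi_A(D)=D-\sum_{(b,v)}b\cdot v^{-1}D .$$
Every term of the sum has order at least $\nu(D)$, so $\nu(\Phi_AD)\ge\nu(D)$. By prefix-freeness:

- for a transducer, $\Phi_A$ annihilates $[Aq]W$ for every column $W$;
- for a parser, $\Phi_A$ annihilates every head with top mode $A$.

If $A$ is silent, then $\Phi_A=0$. A *block* for $A$ is a word of $L(A)$ of length at most $M$.

**Lemma 5.** *Let $w$ be a shortest word in the support of $D$. If no prefix of $w$ is a block for $A$, then $\nu(\Phi_AD)=\nu(D)$.*

*Proof.* Suppose $\langle b\cdot v^{-1}D,w\rangle\ne0$. Then $w=uw'$ with $u\in L(A)$ and $vw'$ in the support of $D$. Minimality of $w$ gives $|u|\le|v|\le M$, so $u$ is a block, a contradiction. Hence $\Phi_AD$ and $D$ have the same coefficient at $w$. ∎

### 2.2 A structural lemma about stacks

**Lemma 6.** *Let $\gamma_0,\dots,\gamma_k$ be stacks with $|\gamma_0|\le\ell$. Suppose each arises from the previous one by removing top symbols and pushing at most $\ell$. For every $x<|\gamma_k|$ there is a time $t(x)$ such that:*

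- *$x<|\gamma_{t(x)}|\le x+\ell$;*
- *the bottom $x$ symbols are never removed after time $t(x)$;*
- *$t(x+\ell)>t(x)$ whenever $x+\ell<|\gamma_k|$.*

*Proof.* Let $t(x)$ be the last time at which at most $x$ symbols are retained from the previous stack. At time $0$ none are retained. The first two properties follow directly. The function $t$ is nondecreasing, and the heights at $t(x)$ and $t(x+\ell)$ differ. ∎

## 3 Linear Algebra with Position Tags

### 3.1 The ring

Let $K=\mathbb F(z_{a,j}:a\in\Sigma,\ j\in\mathbb Z)$, and let $\varphi$ be the automorphism $z_{a,j}\mapsto z_{a,j+1}$. Let $\mathbb D=K((t;\varphi))$ be the ring of Laurent series in $t$ with the rule $tk=\varphi(k)t$.

This is a division ring with $\mathbb F$ in its centre. The lowest exponent of $t$ is a valuation $\nu$ on it. Put $O=\{x\in\mathbb D:\nu(x)\ge0\}$.

**Lemma 7.** *The map $a\mapsto z_{a,1}t$ extends to an order-preserving ring embedding $\mathbb F\langle\!\langle\Sigma\rangle\!\rangle\to O$.*

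*Proof.* The word $a_1\cdots a_m$ is sent to $z_{a_1,1}z_{a_2,2}\cdots z_{a_m,m}t^m$. Distinct words give distinct monomials. ∎

### 3.2 Fractions have few orders

For an $\mathbb F$-subspace $\mathcal U\subseteq\mathbb D$ containing $1$, put
$$\mathrm{Fr}(\mathcal U)=\{p^{-1}q:\ p,q\in\mathcal U,\ p\ne0\}.$$
If $\dim\mathcal U=D$, then the nonzero elements of $\mathrm{Fr}(\mathcal U)$ have at most $D^2$ distinct orders. We show that arithmetic preserves this form, using a uniform version of Ore's counting argument.

**Lemma 8.** *If $\dim\mathcal U=D\ge2$, there is an $\mathbb F$-subspace $\mathcal W$ of dimension $2^{O(D\log D)}$ with the following property. For all $p,q\in\mathcal U$ with $p\neq0$, there are $u,u'\in\mathcal W$ with $u\ne0$ and $uq=u'p$.*

*Proof.* Identify pairs $(p,q)$ with points of $\mathbb F^{2D}$, and let $\Theta$ be a nonempty set of pairs with $p\ne0$. Let $P_i$ be the space of functions $\Theta\to\mathbb F$ given by polynomials of degree at most $i$. Write $h(i)=\dim P_i\le(i+1)^{2D}$.

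Fix $\Delta=O(D\log D)$ with $2^{\Delta+1}>(\Delta+2)^{2D}$. Then $h(i+1)<2h(i)$ for some $i\le\Delta$.

The left $\mathbb D$-span $\mathbb DP_i$ has dimension $h(i)$. Since $\mathbb F$ is central, $(u,u')\mapsto uq-u'p$ is a left $\mathbb D$-linear map $(\mathbb DP_i)^2\to\mathbb DP_{i+1}$. It therefore has a nonzero kernel element $(u,u')$. Because $p$ never vanishes, $u$ is not the zero function.

All values of $u$ and $u'$ lie in an $\mathbb F$-space of dimension at most $2h(\Delta)$. This space serves every point at which $u\ne0$.

Let $\Theta'$ be the set of remaining points. Write $u=\sum_jd_jf_j$ with $d_j\in\mathbb D$ independent over $\mathbb F$ and $0\ne f_j\in P_i$. Every $f_j$ vanishes on $\Theta'$, so $h(\Delta)$ is strictly smaller for $\Theta'$ than for $\Theta$.

Start with all pairs and repeat on the remaining points. After at most $(\Delta+1)^{2D}$ rounds none remain. Let $\mathcal W$ be the sum of the spaces obtained. ∎

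**Lemma 9.** *There is a space $\mathcal U'\supseteq\mathcal U$ of dimension $2^{O(D\log D)}$ such that $\mathrm{Fr}(\mathcal U')$ contains all sums, differences, products and inverses of elements of $\mathrm{Fr}(\mathcal U)$.*

*Proof.* Take $\mathcal U'=\mathcal U+\mathcal W\mathcal U$. The inverse of $p^{-1}q$ is $q^{-1}p$. Choosing $uq_1=u'p_2$ gives
$$p_1^{-1}q_1\,p_2^{-1}q_2=(up_1)^{-1}(u'q_2).$$
Choosing $up_1=u'p_2$ gives
$$p_1^{-1}q_1\pm p_2^{-1}q_2=(up_1)^{-1}(uq_1\pm u'q_2).\qquad∎$$

### 3.3 Orders cannot decrease for long

**Lemma 10.** *Let $\mathcal V\subseteq O$ be an $\mathbb F$-subspace of dimension $D$. Let $E_0,\dots,E_L$ be rows of length $n$, and let $G_1,\dots,G_L$ be $n\times n$ matrices, all with entries in $\mathcal V$. Let $\sigma_0\in O^n$ and $\sigma_j=G_j\sigma_{j-1}$.*

*If the orders $o_j=\nu(E_j\sigma_j)$ are finite and strictly decreasing, then $L$ is bounded by a tower of height $O(n^2)$ with $D$ on top.*

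*Proof.* Call a $k\times n$ matrix over $O$ *reduced* if $k$ of its columns form the identity matrix. These are its *pivot columns*. We construct numbers $L_k$, spaces $\mathcal U_k$ and finite sets $\Omega_k\subseteq\mathbb Z$ with the following property.

> $(*_k)$ Every interval of $L_k$ consecutive indices contains indices $i\le j$ for which there is a reduced $k\times n$ matrix $S$, with entries in $\mathrm{Fr}(\mathcal U_k)$, such that $\nu(S\sigma_i)=o_j-\omega$ for some $\omega\in\Omega_k$.

For $k=1$ take $L_1=1$, $\mathcal U_1=\mathbb F+\mathcal V$ and $i=j$. Let $x$ be an entry of $E_j$ of minimum order, and take $S=x^{-1}E_j$ and $\omega=\nu(x)$. There are at most $D$ possible values of $\omega$.

Assume $(*_k)$ and put $L_{k+1}=(|\Omega_k|+1)L_k$. Cut an interval of this length into $|\Omega_k|+1$ pieces. Two pieces give data $(i,j,S)$ and $(i',j',S')$ with the same $\omega$ and with $j<i'$. Hence
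$$a:=\nu(S\sigma_i)\;>\;a':=\nu(S'\sigma_{i'}).$$

Choose a row $\rho$ of $S'G_{i'}\cdots G_{i+1}$ with $\nu(\rho\sigma_i)=a'$. Subtract left $O$-multiples of the rows of $S$ to clear the pivot columns of $\rho$, and call the result $\rho'$. Since $a>a'$, we still have $\nu(\rho'\sigma_i)=a'$. In particular $\rho'\ne0$, so $k<n$.

Let $x$ be an entry of $\rho'$ of minimum order. Append the row $x^{-1}\rho'$ to $S$, and use it to clear the column of $x$ in the other rows. The result $S^+$ is reduced and has $k+1$ rows. The row operations are invertible over $O$, and $\nu(x)\ge0$. Therefore
$$\nu(S^+\sigma_i)=\min\{a,\ a'-\nu(x)\}=o_{j'}-\omega-\nu(x).$$

The entries of $G_{i'}\cdots G_{i+1}$ lie in a fixed space of dimension at most $(D+1)^{L_{k+1}}$. The element $x$ and the entries of $S^+$ arise from this space and $\mathrm{Fr}(\mathcal U_k)$ by $O(n)$ rounds of arithmetic operations. Applying Lemma 9 that many times gives a space $\mathcal U_{k+1}$ that does not depend on the interval.

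Let $\Omega_{k+1}$ consist of the sums of an element of $\Omega_k$ and a finite order occurring in $\mathrm{Fr}(\mathcal U_{k+1})$. This proves $(*_{k+1})$.

For $k=n$ the step is impossible, so there is no interval of $(|\Omega_n|+1)L_n$ indices. Each of the $n$ steps costs $O(n)$ exponentials. ∎

**Proposition 11.** *For every $y$ there is a number $L(y)$, bounded by a tower of height $2^{s^{O(1)}}$ with $y$ on top, for which the following situation is impossible.*

- *There are columns $\tau_0,\dots,\tau_{L(y)}$, where each $\tau_j$ with $j\ge1$ is $\tau_{j-1}$ multiplied on the left by at most $y$ stack matrices.*
- *There are modes $A_j$ and heads $U_j$, where $U_j$ has at most $y$ symbols above $\tau_j$.*
- *The orders $\nu(\Phi_{A_j}U_j)$ are finite and strictly decreasing.*

*Proof.* Let $\mathcal S$ be the set of suffixes of the words $v$ used in the projections. For a column $\tau$, let $\sigma(\tau)$ list the residuals $u^{-1}\tau$ for $u\in\mathcal S$. Its length is $n=2^{s^{O(1)}}$. For any matrix of series $N$,
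$$u^{-1}(N\tau)=(u^{-1}N)\,\tau+\sum_{u=u'u'',\ u''\ne\varepsilon}\langle N,u'\rangle\;u''^{-1}\tau .$$
Thus $\sigma(N\tau)=G_N\sigma(\tau)$ and $\Phi_A(N\tau)=E_{A,N}\sigma(\tau)$, where $G_N$ and $E_{A,N}$ depend $\mathbb F$-linearly on $N$.

The matrices $N$ that occur are products of at most $y$ stack matrices, possibly preceded by a constant $\xi$. They span a space of dimension at most $2^{s^{O(1)}y}$. Choose a row of each $E_{A_j,N}$ that attains the order, and apply Lemmas 7 and 10. ∎

## 4 Deciding Equivalence

### 4.1 Pushdown transducers

A *goal* is a series $\Phi_A(U)$, where $U$ is a head. Its stack is that of $U$. The first lemma replaces two stacks by one.

**Lemma 12.** *Let $U_1,U_2$ be heads of height at most $h$, and let $D=U_1-U_2$ have finite order $e>Mh$. Then some goal has order in $[e-Mh,\,e]$. Its stack arises from that of $U_1$ or $U_2$ by removing symbols and pushing at most $sM$.*

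*Proof.* Let $w$ be a shortest word in the support of $D$. For each head, read blocks from $w$ one after another, each popping one symbol, for as long as possible. The head either *finishes*, with its stack empty, or gets *stuck*. This happens within $Mh$ letters. A zero head finishes at once.

The word $w$ lies in the support of one of the heads. If that head finished, prefix-freeness would give $e\le Mh$. So some head gets stuck. Say $U_1$ gets stuck first, after the prefix $u$, with top mode $A$ and delay $\mu$.

By Lemma 5, the series
$$\Phi_A(\mu^{-1}u^{-1}D)=-\Phi_A(\mu^{-1}u^{-1}U_2)$$
has order $e-|u|$. In particular $u^{-1}U_2\ne0$, so $U_2$ did not finish before the end of $u$. Thus $u$ consists of blocks for $U_2$ followed by at most $M$ letters. Lemma 4 gives the claim about the stack. ∎

Put $\ell=s(1+sM)+sM$ and $c(h)=1+sM+M(h+\ell)$.

**Lemma 13.** *Suppose a goal of height at most $h$ has finite order $e>c(h)$. Then some goal has order in $[e-c(h),\,e-1]$. Its stack arises from the first by removing symbols and pushing at most $\ell$.*

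*Proof.* Let the goal be $\Phi_A(U)$. It is nonzero, so $A$ is a reading mode. We have
$$\Phi_A(U)=U-\sum_q[Aq]\,W_q,$$
where $W_q=g(v_{Aq})^{-1}v_{Aq}^{-1}U$ is a head. We set $W_q=0$ if $L(A,q)$ is empty.

Choose a letter $a$ such that $a^{-1}\Phi_A(U)$ has order $e-1$. If $A$ has no rule for $a$, this residual is $a^{-1}U$, the difference of a head and the zero head. Otherwise, after multiplying by the inverse of the rule's label, it has the form
$$D=U'-\sum_q[p\alpha q]\,W_q, \tag{1}$$
where $U'$ is a head and $|\alpha|\le s$.

We remove the symbols of $\alpha$ one at a time. Let $\alpha=Y\alpha'$ and $A'=(p,Y)$. The operator $\Phi_{A'}$ annihilates the sum in (1), so
$$D=\Phi_{A'}(U')+\sum_r[A'r]\,D_r,$$
where
$$D_r=g(v_{A'r})^{-1}v_{A'r}^{-1}U'-\sum_q[r\alpha'q]\,W_q .$$
If $\Phi_{A'}(U')$ has order $\nu(D)$, it is the required goal. Otherwise some $D_r$ has order $\nu(D)-|v_{A'r}|$, and we continue with $D_r$, which again has the form (1).

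If $\alpha$ is exhausted, we are left with a difference of two heads. In every case the order has dropped by at least $1$ and at most $1+sM$. Each head involved is an invertible multiple of a residual of $U$ by at most $1+sM$ letters, or is zero. So it has at most $s(1+sM)$ new symbols. The difference has order greater than $M(h+\ell)$, and Lemma 12 completes the proof. ∎

*Proof of Theorem 1.* Let the difference of the two functions have finite order $e>M$. Lemma 12 gives a goal of height at most $\ell$ and order at least $e-M$. Apply Lemma 13 for as long as possible. We obtain goals with strictly decreasing orders, whose stacks satisfy the hypothesis of Lemma 6.

Put $H=\ell\,L(\ell)$, and suppose some stack is taller than $H$. Apply Lemma 6 to the levels $x=0,\ell,\dots,H$. Let $\tau_j$ be the column given by the bottom $j\ell$ symbols of the tall stack. The goal at time $t(j\ell)$ has at most $\ell$ symbols above $\tau_j$, and these times increase with $j$. This contradicts Proposition 11.

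So all heights are at most $H$. Goals of height at most $H$ span a space of dimension at most $s^{H+6}$. The goals in our sequence have distinct orders, so there are at most $s^{H+6}$ of them. Each step lowers the order by at most $c(H)$, and the last order is at most $c(H)$. Hence
$$e\le M+s^{H+6}c(H).$$

Over $\mathbb Q$, we evaluate both transducers on all words up to this length. ∎

### 4.2 Weighted parsers

The proof of Lemma 13 does not carry over. A parser needs several words $v$ for the same exit state, and this would produce more than two heads. We therefore keep both original heads and use the projections only to observe them.

**Lemma 14.** *Let $U=\xi N_1\cdots N_c\tau$ be a nonzero head.*

*(a) The span of the entries of $\tau$ contains an element of order $\nu(U)-m$ for some $m\le cM$. If the parser is real-time, then $m\ge c$.*

*(b) If reading $u$ removes no symbol of $\tau$, then $\nu(u^{-1}U)\ge\nu(U)-cM$.*

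*In particular, a nonzero head of height $h$ has order at most $hM$, and at least $h$ in the real-time case.*

*Proof.* Let $W$ be the span of the residuals of $U$ by words that pop exactly the top $c$ symbols. It lies in the span of the entries of $\tau$. By the choice of the $v_i$, it is already spanned by the residuals for words of length at most $cM$. So all its elements have order at least $\nu(U)-cM$.

For (a), take the prefix of a shortest word of $U$ that pops these $c$ symbols, and let $m$ be its length. For (b), every word in the support of $u^{-1}U$ has a suffix in the support of an element of $W$. The last statement is (a) with $\tau=\eta$. ∎

**Lemma 15.** *There is a number $\kappa$, triply exponential in $s^{O(1)}$, for which the following situation is impossible.*

- *$R$ is a real-time head, and $P$ is a head with at most $s$ symbols above a column $\tau$.*
- *The word $u_1\cdots u_\kappa$ consists of $\kappa$ consecutive blocks for $R$, and reading it from $P$ removes no symbol of $\tau$.*
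- *For each $0\le i\le\kappa$, the residuals $P^{(i)}$ and $R^{(i)}$ by $u_1\cdots u_i$ have the same finite order.*

*Proof.* Put $m=sM$, $C=(m+1)M$ and $N=B|Q|$. Let $r_0$ be the height of $\tau$. For $i\ge1$, let $r_i$ be the number of symbols of $P^{(i-1)}$ that remain untouched while $u_i$ is read. Then $P^{(i)}$ has height at most $r_i+m$, so $r_{i+1}\le r_i+m$.

Call $[i,j]$ *anchored* if $r_{i'}\ge r_i$ for all $i'\in[i,j]$. The interval $[0,\kappa]$ is anchored. By Lemma 14(b),
$$\nu(P^{(i')})\ge\nu(P^{(i)})-mM\quad\text{for all $i'$ in an anchored interval }[i,j]. \tag{2}$$

Define
$$\rho_0=0,\qquad \rho_{a+1}=C(\rho_a+1)(1+m\rho_a)+\rho_a,\qquad \kappa=\rho_N.$$

We claim that every anchored interval $[i,i+\rho_{a+1}]$ contains an anchored interval $[i',i'+\rho_a]$ with $i'\ge i+C(\rho_a+1)$. Start at the index $i+C(\rho_a+1)$, where $r$ exceeds $r_i$ by at most $mC(\rho_a+1)$. Whenever a smaller value of $r$ occurs within the next $\rho_a$ indices, move there. This happens at most $mC(\rho_a+1)$ times, which proves the claim.

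We obtain nested anchored intervals $[i_a,i_a+\rho_a]$ for $a=N,\dots,0$. Put $J=i_0$. Then
$$J-i_a\le\rho_a\qquad\text{and}\qquad J-i_{a+1}\ge C(\rho_a+1).$$

Let $\tau'$ be the column below the top $J$ symbols of $R$. The head $R^{(i_a)}$ has $J-i_a$ symbols above $\tau'$. By Lemma 14(a), the span of the entries of $\tau'$ contains an element of order
$$k_a=\nu(R^{(i_a)})-m_a,\qquad\text{where } J-i_a\le m_a\le M(J-i_a).$$
Using (2) and the equality of orders,
$$k_a-k_{a+1}\ \ge\ -mM+C(\rho_a+1)-M\rho_a\ >\ 0.$$
So a space spanned by $N$ series contains $N+1$ distinct orders, a contradiction. ∎

*Proof of Theorem 2.* Let $P$ and $R$ be the two functions, with $R$ real-time. Let $w$ be a shortest word in the support of $P-R$, and let $e=|w|$. Write $P_t$ and $R_t$ for the residuals by the first $t$ letters of $w$. Then $\nu(P_t-R_t)=e-t$. Put
$$y=s(\kappa M+2),\qquad H=(L(y)+1)\,y,\qquad G=M\bigl(M(H+s)+s\bigr).$$

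*The two heads have equal orders.* Suppose $t<e-G$, and suppose $P_0,\dots,P_t$ have height at most $H+s$. We show by induction that $P_t$ and $R_t$ are nonzero of the same order, and that $R_t$ has height at most $M(H+s)$.

By induction, $R_t$ has height at most $M(H+s)+s$. So whichever of the two heads is nonzero has order at most $G<e-t$. Their difference is nonzero of order $e-t$, so both are nonzero of the same order. Lemma 14 then gives
$$\mathrm{height}(R_t)\le\nu(R_t)=\nu(P_t)\le M(H+s).$$

*The stack of $P$ stays low.* Suppose its height first exceeds $H$ at a time $k<e-G$. Apply Lemma 6 with $\ell=s$, and put $t_j=t(jy)$ for $0\le j\le L(y)+1$. Then $t_{j+1}\ge t_j+\kappa M+2$. Let $\tau_j$ be the column given by the bottom $jy$ symbols of $P_k$.

Fix $j\le L(y)$, and read blocks for $R$ from $w$ starting at time $t_j$. By Lemma 15 there are fewer than $\kappa$ of them. The stack of $R$ does not become empty in the process, since $R_t\neq0$ for all $t\le k$. So $R$ gets stuck at a time $t'_j\in[t_j,\,t_j+\kappa M]$, with some top mode $A_j$.

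The operator $\Phi_{A_j}$ annihilates $R_{t'_j}$, so Lemma 5 gives
$$\nu\bigl(\Phi_{A_j}P_{t'_j}\bigr)=e-t'_j .$$
These orders decrease strictly with $j$, and $P_{t'_j}$ has at most $y$ symbols above $\tau_j$. This contradicts Proposition 11.

*Conclusion.* For all $t<e-G$, both heads have height at most $M(H+s)$. The series $P_t-R_t$ therefore lie in a space of dimension $2^{s^{O(1)}M(H+s)}$, and they have distinct orders. So $e-G$ is at most this dimension. ∎

### 4.3 Applications

*Proof of Corollary 3.*

(1) Finitely generated free monoids and free groups embed in $GL_2(\mathbb Q)$. A matrix group acts on the space of matrices by left multiplication. Take the identity matrix as the output vector of the final state, and apply Theorem 1.

(2) Let $h$ embed the output monoid in $GL_2(\mathbb Q)$. Let the label $(x,y)$ act on $2\times2$ matrices by $Z\mapsto h(x)Zh(y)$, and apply Theorem 1.

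(3) Regard the output letters as nonzero digits $c$ in a base $b$, and put
$$h(c)=\begin{pmatrix}b&0\\c&1\end{pmatrix}.$$
The sum of the bottom row of $h(z)$ is nonzero and determines the word $z$. In a translation scheme, the matrix of a node's output is a multilinear function of its children's matrices.

A shift-reduce parser evaluates this function using four copies of each nonterminal, one for each matrix entry. During a reduction it keeps the popped indices in the copy of its state. For a simple grammar, the top-down parser is real-time, and the copies of a nonterminal again index the four entries. Now apply Theorem 2.

(4) The skeleton only records which letters push and which pop, and it removes its bottom symbol on the end marker. It is real-time, so Theorem 2 applies. ∎

## 5 Discussion

Two questions remain open.

1. *Silent moves on both sides.* Is equivalence decidable for two arbitrary weighted parsers, for instance for two LR($k$) translation schemes? Lemma 15 needs every symbol of one stack to cost at least one letter, and Lemma 13 needs invertible labels. A positive answer would be a further step towards multiplicity equivalence of context-free grammars.
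2. *Elementary bounds.* Our bounds are not elementary, and we have no matching lower bound. The tower arises in Lemma 10, where each new pivot enlarges the space of fractions exponentially. Can this growth be made polynomial?
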